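\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\L{\mathbb{L}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\fE{\mathfrak{E}}
\def\ov#1{\overline{#1}}
\def\vec#1{\mathbf{#1}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Skolem problem in families: a short proof]
{On the Skolem problem for parametric families of linear recurrence
sequences: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed rational functions $a_i,f_i$, Ostafe and Shparlinski have bounded
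the solutions $n$ of
$a_1(\alpha)f_1(\alpha)^n+\ldots+a_k(\alpha)f_k(\alpha)^n=0$
in terms of the degree $D$ of the Galois closure of $\Q(\alpha)$. Their proof
rests on the bounded height theorem of Amoroso, Masser and Zannier and on
Baker's theory. We give a short proof which assumes only textbook facts. Its
main new step derives bounded height directly from linear algebra and Siegel's
lemma. As a by-product, the bound improves from $\exp(CD^4)$ to $\exp(CD)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

A \emph{simple linear recurrence sequence} of order $k$ over $\C$ is a
sequence of the form
$$
u_n=c_1\lambda_1^n+\ldots+c_k\lambda_k^n,\qquad n\ge0,
$$
with nonzero coefficients $c_i$ and distinct nonzero characteristic roots
$\lambda_i$. The roots of maximal modulus are called \emph{dominant}. If no
quotient of two different roots is a root of unity, then $u_n$ vanishes only
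finitely often, by the Skolem--Mahler--Lech theorem. The classical proofs do
not locate the last zero, and the \emph{Skolem problem} asks for an algorithm
which decides whether there is a zero at all.

Effective bounds for sequences with at most three dominant roots go back to
Mignotte, Shorey and Tijdeman~\cite{MST} and Vereshchagin~\cite{Ver}. Very
recent preprints, among them~\cite{Bac,JiHe}, present solutions of the Skolem
problem in every order. These two works rely on deep new methods related to
Vojta's conjecture, and their bounds come from a search through formal proofs,
with no stated rate of growth. For announcements of explicit bounds,
see~\cite[Section~1.4]{HeJi}. None of these developments is used here.

Ostafe and Shparlinski~\cite{OS} have studied the families
\begin{equation}\label{eq:Fn}
F_n(X)=\sum_{i=1}^k a_i(X)f_i(X)^n,\qquad a_i,f_i\in\ov\Q(X).
\end{equation}
Their main result~\cite[Theorem~2.1]{OS} bounds the zeros of the sequence
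$F_n(\alpha)$ independently of the height of $\alpha\in\ov\Q$. It is a brief
deduction from three results, which carry the weight of the proof:
\begin{itemize}
\item a bound of Pakovich and Shparlinski~\cite{PaSh} on intersections of
level curves, by which few $\alpha$ give more than two dominant roots;
\item estimates of Sha~\cite{Sha} for sequences with one or two dominant
roots, based on Matveev's theorem~\cite{Mat} on linear forms in logarithms;
\item the theorem of Amoroso, Masser and Zannier~\cite{AMZ}, by which the
roots of $F_n$ have bounded height for large $n$.
\end{itemize}

We keep the plan of~\cite{OS}, but assume none of these results. Instead we
prove three short lemmas, from the basic properties of heights, Siegel's lemma
and the theorems of Dirichlet, L\"uroth and B\'ezout.

The main simplification concerns bounded height, see Lemma~\ref{lem:height}.
As in the work of Beukers~\cite{Beu} and in~\cite{AMZ}, one specialises
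polynomial identities $A_1f_1^n+\ldots+A_kf_k^n=0$ with small coefficients.
The difficulty is that their values at $\alpha$ may fail to be independent.
In~\cite{AMZ} this is overcome by what its authors call ``a quite intricate
descent''. We observe that the small identities span a subspace of small
codimension. Hence \emph{every} identity is moved into this subspace by a
polynomial factor of small degree, and a derivative at $\alpha$ removes the
factor again. No descent is then needed. The use of Siegel's lemma, divided
derivatives and Wronskians in this problem comes from~\cite{AMZ}.

The other two lemmas use known methods, which we credit where they occur. In
particular, a very weak substitute for Matveev's theorem is enough, and it
follows from estimating one determinant, see Lemma~\ref{lem:power}.

\section{Main Result}

\subsection{Zeros of specialised sequences}

We view $\ov\Q$ as a subfield of $\C$. A bar over a number or a rational
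function denotes complex conjugation of the number or of the coefficients.

A \emph{finite Blaschke product} is a constant of modulus $1$ times a finite
product of factors $(X-c)/(1-\ov cX)$ with $|c|<1$. Following~\cite{OS}, we
call a pair $(g_1,g_2)\in\C(X)^2$ \emph{exceptional} if $g_1=Q_1\circ g$ and
$g_2=Q_2\circ g$, where $g\in\C(X)$ and $Q_1,Q_2$ are quotients of finite
Blaschke products.

The sequence~\eqref{eq:Fn} can be specialised only away from the poles of the
$a_i$ and $f_i$, and the parameter $\alpha$ is always understood to avoid
them. Let $\fE_{\vec a,\vec f}$ consist of those $\alpha\in\ov\Q$ for which
some $a_i(\alpha)f_i(\alpha)$ is zero, or some $f_i(\alpha)/f_j(\alpha)$ with
$i\ne j$ is a root of unity. We write $D_\alpha$ for the degree over $\Q$ of
the Galois closure of $\Q(\alpha)$.

\begin{theorem}\label{thm:main}
Let $a_1,f_1,\ldots,a_k,f_k\in\ov\Q(X)$ be nonzero and of degree at most $d$.
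Suppose that $f_i/f_j$ is non-constant whenever $i<j$, and that
$(f_s/f_r,f_t/f_r)$ is not exceptional whenever $r<s<t$. Then there is an
effective constant $C$, depending only on the $a_i$ and $f_i$, such that for
all $\alpha\in\ov\Q\setminus\fE_{\vec a,\vec f}$, with at most
$d^2k(k-1)(k-2)/3$ exceptions,
$$
F_n(\alpha)=0\quad\Longrightarrow\quad n\le\exp(CD_\alpha).
$$
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains~\cite[Theorem~2.1]{OS}, which has the same
hypotheses, allows twice as many exceptions and gives
$n\le\exp(CD_\alpha^4)$.
\end{remark}

\section{Preliminaries}

\subsection{Heights and Siegel's lemma}

All implied constants are effective. They are absolute in
Section~\ref{sec:power}, and elsewhere depend only on the given rational
functions.

For a nonzero vector $\vec x$ over $\ov\Q$, let $h(\vec x)$ be the absolute
logarithmic Weil height of the corresponding projective point. For
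$\xi\in\ov\Q$ put $h(\xi)=h(1,\xi)$. The \emph{size} of an algebraic integer
is the largest modulus of its conjugates, and $\|G\|$ is the sum of the moduli
of the coefficients of a polynomial $G$. The degree of a vector of polynomials
is the largest degree of its entries.

We use the following standard facts, see~\cite[Chapter~3]{Wal}
and~\cite[Theorem~3.11]{Silv}. The first three come from the triangle
inequality at each place.
\begin{itemize}
\item[(H1)] For nonzero $G\in\Z[X_1,\ldots,X_r]$,
$$
h(G(\xi_1,\ldots,\xi_r))\le\log\|G\|+\sum_{i=1}^r h(\xi_i)\deg_{X_i}G .
$$
\item[(H2)] If $\vec A$ is a vector of polynomials of degree at most $m$ whose
coefficients are algebraic integers of size at most $Z$, and
$\vec A(\alpha)\ne\vec 0$, then
$h(\vec A(\alpha))\le mh(\alpha)+\log((m+1)Z)$.
\item[(H3)] If $\vec x_1,\ldots,\vec x_{k-1}$ is a basis of the hyperplane
$\sum_{i=1}^k y_iX_i=0$, then Cramer's rule gives
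$h(\vec y)\le\sum_j h(\vec x_j)+\log k!$.
\item[(H4)] For $\xi\ne0$ we have Liouville's inequality
$\bigl|\log|\xi|\bigr|\le[\Q(\xi):\Q]\,h(\xi)$.
\item[(H5)] If $\vec g$ is a fixed vector of polynomials over $\ov\Q$ without
a common zero, then $h(\vec g(\alpha))=h(\alpha)\deg\vec g+O(1)$.
\end{itemize}

Let $\Z_\K$ be the ring of integers of a number field $\K$. The following form
of Siegel's lemma is~\cite[Chapter~6, Lemma~1]{Bak}, applied to a maximal
independent set of equations.

\begin{lemma}\label{lem:siegel}
Consider a homogeneous linear system in $N$ unknowns with coefficients in
$\Z_\K$ of size at most $Z$, where $Z\ge1$. If its solution space has
dimension at least $T\ge1$, then it has a nonzero solution in $\Z_\K^N$ with
entries of size at most $(c_\K NZ)^{N/T}$. Here $c_\K\ge1$ is effective and
depends only on $\K$.
\end{lemma}

\subsection{Common points of two level curves}

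The next bound is due to Orevkov and Pakovich~\cite[Theorem~1.1]{OrPa}, who
sharpened~\cite{PaSh}. We include a proof; the approach through the theorems
of L\"uroth and B\'ezout is that of these papers.

\begin{lemma}\label{lem:level}
Let $g_1,g_2\in\C(X)$ be non-constant and of degree at most $m$. If
$(g_1,g_2)$ is not exceptional, then $|g_1(z)|=|g_2(z)|=1$ for at most $2m^2$
points $z\in\C$.
\end{lemma}

\begin{proof}
By L\"uroth's theorem, $g_i=Q_i\circ g$ with $g\in\C(X)$ and
$\C(Q_1,Q_2)=\C(X)$. We have $|Q_i(z)|=1$ exactly when $(z,\ov z)$ lies on the
curve
$$
\cC_i=\{(z,w)\in\P^1\times\P^1:~Q_i(z)=1/\ov{Q_i}(w)\},
$$
whose equation has bidegree $(\deg Q_i,\deg Q_i)$. By B\'ezout's theorem,
$\cC_1$ and $\cC_2$ meet in at most $2\deg Q_1\deg Q_2$ points outside their
common components. If no point $(z,\ov z)$ lies on a common component, we
obtain the result by taking preimages under $g$.

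Suppose that $(z_0,\ov{z_0})$ lies on a common component. Neither coordinate
is constant on this component, and in its function field
$$
\C(z)=\C(Q_1(z),Q_2(z))=\C(\ov{Q_1}(w),\ov{Q_2}(w))=\C(w).
$$
So it is the graph of a M\"obius transformation $\varphi$. The map
$\sigma(z)=\ov{\varphi(z)}$ fixes $z_0$ and satisfies
$Q_i(\sigma(z))=1/\ov{Q_i(z)}$. Hence $Q_i\circ\sigma\circ\sigma=Q_i$ for
$i=1,2$, and $\sigma\circ\sigma$ is the identity. An antiholomorphic
involution of the sphere with a fixed point is the reflection in a circle,
and on this circle $|Q_1|=|Q_2|=1$. Composing $g$ with a M\"obius
transformation, we make it the unit circle. Once the zeros and poles of $Q_i$
in the unit disc are cancelled by Blaschke factors, the maximum principle
leaves a constant of modulus $1$. Thus $(g_1,g_2)$ is exceptional, a
contradiction.
\end{proof}

\subsection{Powers of an algebraic number on the unit circle}
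\label{sec:power}

Baker's theory gives much sharper estimates than the next one. Our proof is a
stripped-down version of Laurent's method of interpolation
determinants~\cite{Lau}, with the zero estimate of Laurent, Mignotte and
Nesterenko~\cite{LMN}. The initial use of Dirichlet's theorem follows
Bombieri~\cite{Bom} and Bilu and Bugeaud~\cite{BiBu}.

\begin{lemma}\label{lem:power}
Let $\lambda,\beta\in\ov\Q^*$, where $|\lambda|=1$ and $\lambda$ is not a root
of unity. Let $H$ be an upper bound for $h(\lambda)$, $h(\beta)$ and
$[\Q(\lambda,\beta):\Q]$. If a positive integer $n$ satisfies
$$
|\lambda^n-\beta|\le\exp(-2n^{14/15}),
$$
then $n=O(H^{30})$.
\end{lemma}

\begin{proof}
Put $L=\lfloor n^{1/15}\rfloor$, $J=L^{13}$ and $M=JL$. We may assume that $L$
exceeds a large absolute constant. Dirichlet's theorem gives a positive
integer $q\le L^5$ such that
$$
\mu=\lambda^q=e^{\mathrm i\theta},\qquad |\theta|\le2\pi L^{-5}.
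$$
Put $N=\lfloor n/q\rfloor$ and $\gamma=\beta\lambda^{qN-n}$. Then
$$
|\mu^N-\gamma|\le e^{-2M},\qquad h(\mu),\,h(\gamma)\le qH .
$$
The integers $R=\lceil L^{12}/q\rceil$ and $S=qL^2$ satisfy
$L\le S\le R\le N$ and $RS\ge M$. We evaluate the $M$ monomials $X^jY^\ell$,
$0\le j<J$, $0\le\ell<L$, at the points
\begin{equation}\label{eq:points}
(x,y)=(r+sN,\ \mu^r\gamma^s),\qquad 0\le r<2R,\quad 0\le s<S.
\end{equation}
Here $x=O(L^{17})$, so that $x^j\le e^{O(J\log L)}$ and $\ell\theta x=O(J)$.

\smallskip\noindent\emph{Step 1: a nonzero determinant.}
Suppose that a nontrivial combination $\sum_{\ell\in\Lambda}G_\ell(X)Y^\ell$
of these monomials, with all $G_\ell\ne0$, vanishes at all the
points~\eqref{eq:points}. The polynomial
$$
\det\bigl(G_\ell(X+t)\mu^{t\ell}\bigr)_{0\le t<\#\Lambda,\ \ell\in\Lambda}
$$
has degree less than $M$. It is nonzero, since its leading coefficient is the
product of those of the $G_\ell$ and the Vandermonde determinant of the
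distinct numbers $\mu^\ell$. If $r<R$, then $(x+t,\mu^ty)$ is again one of the
points~\eqref{eq:points}, so at $X=x$ the matrix annihilates the vector
$(y^\ell)_{\ell\in\Lambda}$. This gives $RS\ge M$ distinct roots, which is
impossible. Hence we can choose $M$ of the points for which the $M\times M$
determinant $\Delta=\det(x^jy^\ell)$ is nonzero.

\smallskip\noindent\emph{Step 2: a lower bound.}
We have $\Delta=G(\mu,\gamma)$, where $G$ has integer coefficients, total
degree at most $3RLM$ and $\log\|G\|=O(JM\log L)$. Since $RLq=O(J)$, it
follows from (H1) and (H4) that
$$
\log|\Delta|\ge-O\bigl(JMH(H+\log L)\bigr).
$$

\smallskip\noindent\emph{Step 3: an upper bound.}
Let $\tau=\lceil M/4\rceil$. As $|\ell\theta x|/\tau=O(1/L)$, we have
$|\ell\theta x|^\tau/\tau!\le e^{-2M}$, and therefore
$$
y^\ell=e^{\mathrm i\ell\theta x}(\gamma\mu^{-N})^{s\ell}
=\sum_{t<\tau}\frac{(\mathrm i\ell\theta x)^t}{t!}+O(Me^{-2M}).
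$$
Thus $x^jy^\ell$ is within $e^{-M}$ of the value at $x$ of a polynomial of
degree less than $J+\tau\le M/2$, which depends only on $j$ and $\ell$. So our
matrix is the sum of a matrix of rank at most $M/2$ and a matrix with entries
of modulus at most $e^{-M}$. As $|y^\ell|\le2$, the entries of the first have
modulus at most $e^{O(J\log L)}$. Expand $\Delta$ by linearity in each column.
Every nonzero determinant among the resulting $2^M$ takes at least $M/2$
columns from the second matrix, whence
$$
\log|\Delta|\le-M^2/2+O(JM\log L).
$$

Comparing the two bounds gives $L=O(H(H+\log L))$. Hence $L=O(H^2)$ and
$n=O(H^{30})$.
\end{proof}

\subsection{Heights of zeros in families}

The following statement is a case of the theorem of Amoroso, Masser and
Zannier~\cite{AMZ}. The numbers $m_j$ in Step~2 below are successive minima
over a function field, a tool which also appears in~\cite{AMZ2}. The new point
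is Step~3.

\begin{lemma}\label{lem:height}
Let $a_i,f_i\in\ov\Q(X)$ be nonzero, with $f_i/f_j$ non-constant for $i\ne j$.
There is an effective constant $C_0$, depending only on these functions, such
that if $n\ge C_0$, $\alpha\in\ov\Q\setminus\fE_{\vec a,\vec f}$ and
$F_n(\alpha)=0$, then $h(\alpha)\le C_0$.
\end{lemma}

\begin{proof}
Necessarily $k\ge2$. Multiplying each of $\vec a=(a_1,\ldots,a_k)$ and
$\vec f=(f_1,\ldots,f_k)$ by a rational function, we make it a vector over
$\Z_\K[X]$ without a common zero, for a fixed number field $\K$. The two
multipliers are finite and nonzero at $\alpha$. Put
$$
\nu=\deg\vec f,\qquad P=f_1\cdots f_k,\qquad p=\deg P,
$$
and note that $P(\alpha)\ne0$.

By a \emph{relation} we mean a vector $\vec A\in\ov\Q[X]^k$ with
$\sum_iA_if_i^n=0$. The value at $\alpha$ of any relation lies in the
hyperplane
$$
\cH=\Bigl\{\vec x\in\ov\Q^k:~\sum_{i=1}^k x_if_i(\alpha)^n=0\Bigr\},
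$$
and so does $\vec a(\alpha)$. For $t\ge0$ define $\partial_t\vec A$ by
$$
(\partial_t\vec A)_i=\frac{P^t}{f_i^n}\cdot\frac{(A_if_i^n)^{(t)}}{t!}.
$$
Taylor's formula gives
\begin{equation}\label{eq:taylor}
\sum_{t\ge0}(\partial_t\vec A)_i\,Y^t=A_i(X+PY)\,U_i^n,
\qquad U_i=\frac{f_i(X+PY)}{f_i(X)},
\end{equation}
and $U_i\in\Z_\K[X,Y]$ because $P/f_i\in\Z_\K[X]$. Hence, if $\vec A$ is a
relation, then $\partial_t\vec A$ is a relation of degree at most
$\deg\vec A+tp$.

\smallskip\noindent\emph{Step 1: every nonzero relation has degree at least
$n/k-kp$.}
Choose a minimal linearly dependent family among the nonzero polynomials
$A_if_i^n$. After scaling the corresponding $A_i$ by constants, replacing the
others by zero and renumbering, we may assume that
$\vec A=(A_1,\ldots,A_s,0,\ldots,0)$, where $s\ge2$ and the $A_if_i^n$ with
$i<s$ are linearly independent. Their Wronskian is nonzero, so Cramer's rule
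applies to the system
$$
\sum_{i<s}(\partial_t\vec A)_i\,(f_i/f_s)^n=-(\partial_t\vec A)_s,
\qquad 0\le t\le s-2.
$$
It expresses $(f_1/f_s)^n$, which has degree at least $n$, as a quotient of
polynomials of degree at most $k(\deg\vec A+kp)$.

\smallskip\noindent\emph{Step 2: counting relations.}
Let $V_m$ be the $\ov\Q$-space of relations of degree at most $m$, with
$V_{-1}=0$, and let $E_m\subseteq\cH$ be its image under evaluation at
$\alpha$. The kernel of this map is $(X-\alpha)V_{m-1}$. Counting unknowns and
equations, we obtain for every $M\ge0$
$$
\sum_{m=0}^M\dim E_m=\dim V_M\ge k(M+1)-(M+1+\nu n).
$$
Thus $\sum_{m\ge0}(k-1-\dim E_m)\le\nu n$. For $1\le j\le k-1$, let $m_j$ be
the least $m$ with $\dim E_m\ge j$. Since the spaces $E_m$ increase, the last
sum equals $\sum_j m_j$. Together with Step~1 this gives
\begin{equation}\label{eq:minima}
m_1+\ldots+m_{k-1}\le\nu n,\qquad m_j\ge n/k-kp .
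\end{equation}

\smallskip\noindent\emph{Step 3: for $0\le m\le\nu n$, the space $E_m$ lies in
the span of the nonzero vectors $\vec x\in\cH$ with}
\begin{equation}\label{eq:small}
h(\vec x)\le\Bigl(m+\frac n{2k^2}\Bigr)h(\alpha)+O(n).
\end{equation}
Put $T=\lfloor n/(2k^2(p+1))\rfloor$, which is positive for large $n$. The
space $V_{m+T}$ is defined by linear equations in $N=O(n)$ unknowns, with
coefficients in $\Z_\K$ of size at most $Z=e^{O(n)}$. Call an element of
$V_{m+T}$ \emph{small} if its coefficients lie in $\Z_\K$ and have size at
most $(c_\K NZ)^{N/T}=e^{O(n)}$. Let $W$ be the $\ov\Q$-span of the small
elements.

The codimension of $W$ in $V_{m+T}$ is less than $T$. Indeed, choose $\dim W$
of the unknowns which form a system of coordinates on $W$, and add the
equations stating that they vanish. If the codimension were at least $T$, then
Lemma~\ref{lem:siegel}, applied to the enlarged system, would give a small
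element outside $W$.

Now let $\vec A\in V_m$. By the bound on the codimension, $g\vec A\in W$ for
some nonzero $g\in\ov\Q[X]$ of degree less than $T$. If $t<T$ is the order of
vanishing of $g$ at $\alpha$, then Leibniz's rule gives
$$
\bigl(\partial_t(g\vec A)\bigr)(\alpha)
=\frac{P(\alpha)^tg^{(t)}(\alpha)}{t!}\,\vec A(\alpha),
$$
and the scalar factor is nonzero. Since $\partial_t$ is linear,
$\vec A(\alpha)$ is a linear combination of vectors
$(\partial_t\vec B)(\alpha)$ with $\vec B$ small. Each $\partial_t\vec B$ is a
relation of degree at most $m+T+pT\le m+n/(2k^2)$. By~\eqref{eq:taylor}, its
coefficients lie in $\Z_\K$, and under every embedding of $\K$ in $\C$
$$
\|(\partial_t\vec B)_i\|\le\|B_i\|\,(1+\|P\|)^{m+T}\,\|U_i\|^n\le e^{O(n)}.
$$
So~\eqref{eq:small} follows from (H2).

\smallskip\noindent\emph{Step 4: conclusion.}
As $\dim E_{m_j}\ge j$, Step~3 allows us to choose successively a basis
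$\vec x_1,\ldots,\vec x_{k-1}$ of $\cH$ such that $\vec x_j$
satisfies~\eqref{eq:small} with $m=m_j$. Replacing a suitable $\vec x_j$ by
the nonzero vector $\vec a(\alpha)$, we still have a basis. Then (H3)
and~\eqref{eq:minima} give
$$
n\,h(\vec f(\alpha))\le h(\vec a(\alpha))
+\Bigl(\nu n-\frac nk+kp+\frac n{2k}\Bigr)h(\alpha)+O(n).
$$
By (H5), the left-hand side is $\nu n\,h(\alpha)+O(n)$. Therefore
\begin{equation}\label{eq:final}
\Bigl(\frac n{2k}-kp\Bigr)h(\alpha)\le h(\vec a(\alpha))+O(n).
\end{equation}
Finally $h(\vec a(\alpha))=O(h(\alpha)+1)$ by (H5), so $h(\alpha)=O(1)$ as
soon as $n$ exceeds an effective constant.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The excluded parameters}

We exclude those $\alpha\notin\fE_{\vec a,\vec f}$ for which at least four of
the roots $f_i(\alpha)$ are dominant. Each of them satisfies
$$
|f_s(\alpha)/f_r(\alpha)|=|f_t(\alpha)/f_r(\alpha)|=1
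$$
for at least four triples $r<s<t$. The quotients $f_i/f_j$ have degree at most
$2d$, so by Lemma~\ref{lem:level} each triple accounts for at most $8d^2$
points. Hence the number of excluded parameters is at most
$$
\frac{8d^2}{4}\binom k3=\frac{d^2k(k-1)(k-2)}3 .
$$

\subsection{At most three dominant roots}

Let $\alpha\notin\fE_{\vec a,\vec f}$ be any other parameter, put
$D=D_\alpha$, and suppose that $F_n(\alpha)=0$. We may assume $n\ge C_0$, so
that $h(\alpha)=O(1)$ by Lemma~\ref{lem:height}. Ordering the roots by modulus
and dividing by the first term, we write the equation as
$$
1+b_2\lambda_2^n+\ldots+b_k\lambda_k^n=0,
\qquad 1\ge|\lambda_2|\ge\ldots\ge|\lambda_k|,
$$
where $b_i=a_i(\alpha)/a_1(\alpha)$ and $\lambda_i=f_i(\alpha)/f_1(\alpha)$.
These numbers and their complex conjugates have height $O(1)$ and generate a
field $\L$ of degree $O(D)$. Apply (H4) to $b_i$ and, when $|\lambda_i|<1$, to
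$1-\lambda_i\ov{\lambda_i}$. We see that $|b_i|^{\pm1}\le e^{O(D)}$, and that
$|\lambda_i|<1$ implies $|\lambda_i|\le e^{-\delta}$, where
$\delta=e^{-C_1D}$ with an effective constant $C_1$. Thus the sum of the
non-dominant terms has modulus
$$
\varepsilon\le\exp(O(D)-\delta n).
$$

If there is only one dominant root, then $\varepsilon=1$, so $n=O(D/\delta)$
and we are done.

Otherwise $z=\lambda_2^n$ has modulus $1$, and we use the device
of~\cite{MST,Ver} to eliminate a possible third dominant term. Put
$\rho=|b_3|$ if there are three dominant roots and $\rho=0$ if there are two.
In both cases $\bigl||1+b_2z|-\rho\bigr|\le\varepsilon$. Since $\ov z=1/z$, we
have
\begin{align*}
z\bigl(|1+b_2z|^2-\rho^2\bigr)
&=b_2z^2+(1+|b_2|^2-\rho^2)z+\ov{b_2}\\
&=b_2(z-\beta_1)(z-\beta_2).
\end{align*}
The coefficients of this quadratic polynomial lie in $\L$ and have height
$O(1)$. Hence its roots $\beta_1,\beta_2$, which are nonzero, have height
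$O(1)$ and degree at most $2$ over $\L$. One of them, say $\beta$, satisfies
$$
|\lambda_2^n-\beta|^2\le|b_2|^{-1}(1+|b_2|+\rho)\,\varepsilon
\le\exp(O(D)-\delta n).
$$
As $\alpha\notin\fE_{\vec a,\vec f}$, the number $\lambda_2$ is not a root of
unity. By Lemma~\ref{lem:power} with $H=O(D)$, either $n=O(D^{30})$ or
$$
\delta n\le4n^{14/15}+O(D).
$$
In the latter case $n=O((D/\delta)^{15})$. In both cases $n\le\exp(CD)$, as
required. \qed

\section{Comments and Further Questions}

In~\cite{OS} all parameters with three dominant roots are excluded, at a cost
of $4d^2$ points per triple. This count is justified when the quotients
$f_i/f_j$ have degree at most $d$, for instance for polynomials. For rational
functions the degree can be $2d$, and then even Lemma~\ref{lem:level} gives
only $8d^2$. This is why we treat three dominant roots directly: it secures
the number of exceptions stated in~\cite{OS} in all cases.

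Up to~\eqref{eq:final}, the proof of Lemma~\ref{lem:height} uses only that
$\vec a(\alpha)$ is a nonzero vector of $\cH$. So for large $n$ it gives
$h(\alpha)\le3k\,h(\vec c)/n+O(1)$ for every nonzero $\vec c\in\cH$. This has
the shape of the inequality of~\cite{AMZ}, which has $k$ in place of $3k$ and
holds on arbitrary curves. Only the projective line is needed, and treated,
here.

Finally, the hypothesis on exceptional pairs serves only to limit the number
of dominant roots. This suggests the following.

\begin{question}
Can one prove by comparably elementary means, without the hypothesis on
exceptional pairs, that the bound of Theorem~\ref{thm:main} holds for all but
finitely many $\alpha\in\ov\Q\setminus\fE_{\vec a,\vec f}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AMZ} F. Amoroso, D. Masser and U. Zannier, `Bounded height in pencils
of finitely generated subgroups', {\it Duke Math. J.}, {\bf 166} (2017),
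2599--2642.

\bibitem{AMZ2} F. Amoroso, D. Masser and U. Zannier, `Bounded height in
pencils of subgroups of finite rank', {\it Math. Ann.}, 2024.

\bibitem{Bac} F. Baccetti, `The Skolem problem in arbitrary order and
positivity for simple recurrences', {\it Preprint}, 2026, arXiv:2612.33319.

\bibitem{Bak} A. Baker, {\it Transcendental number theory}, Cambridge Univ.
Press, Cambridge, 1975.

\bibitem{Beu} F. Beukers, `On a sequence of polynomials', {\it J. Pure Appl.
Algebra}, {\bf 117/118} (1997), 97--103.

\bibitem{BiBu} Y. Bilu and Y. Bugeaud, `D\'emonstration du th\'eor\`eme de
Baker--Feldman via les formes lin\'eaires en deux logarithmes', {\it J.
Th\'eor. Nombres Bordeaux}, {\bf 12} (2000), 13--23.

\bibitem{Bom} E. Bombieri, `Effective Diophantine approximation on
$\mathbb G_m$', {\it Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, {\bf 20} (1993),
61--89.

\bibitem{HeJi} K. He and W. Jian, `Effective noncancellation and positivity
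for simple linear recurrences', {\it Preprint}, 2026, arXiv:2612.20630.

\bibitem{JiHe} W. Jian and K. He, `Decidability of the Skolem problem for
integer linear recurrence sequences', {\it Preprint}, 2026, arXiv:2612.20482.

\bibitem{Lau} M. Laurent, `Linear forms in two logarithms and interpolation
determinants', {\it Acta Arith.}, {\bf 66} (1994), 181--199.

\bibitem{LMN} M. Laurent, M. Mignotte and Y. Nesterenko, `Formes lin\'eaires
en deux logarithmes et d\'eterminants d'interpolation', {\it J. Number
Theory}, {\bf 55} (1995), 285--321.

\bibitem{Mat} E. M. Matveev, `An explicit lower bound for a homogeneous
rational linear form in the logarithms of algebraic numbers, II', {\it Izv.
Math.}, {\bf 64} (2000), 1217--1269.

\bibitem{MST} M. Mignotte, T. N. Shorey and R. Tijdeman, `The distance between
terms of an algebraic recurrence sequence', {\it J. Reine Angew. Math.},
{\bf 349} (1984), 63--76.

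\bibitem{OrPa} S. Orevkov and F. Pakovich, `On intersection of lemniscates of
rational functions', 2023, arXiv:2309.04983.

\bibitem{OS} A. Ostafe and I. E. Shparlinski, `On the Skolem problem and some
related questions for parametric families of linear recurrence sequences',
{\it Canad. J. Math.}, {\bf 74} (2022), 773--792; arXiv:2005.06713.

\bibitem{PaSh} F. Pakovich and I. E. Shparlinski, `Level curves of rational
functions and unimodular points on rational curves', {\it Proc. Amer. Math.
Soc.}, {\bf 148} (2020), 1829--1833.

\bibitem{Sha} M. Sha, `Effective results on the Skolem problem for linear
recurrence sequences', {\it J. Number Theory}, {\bf 197} (2019), 228--249.

\bibitem{Silv} J. H. Silverman, {\it The arithmetic of dynamical systems},
Springer, New York, 2007.

\bibitem{Ver} N. K. Vereshchagin, `Occurrence of zero in a linear recursive
sequence', {\it Math. Notes}, {\bf 38} (1985), 609--615.

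\bibitem{Wal} M. Waldschmidt, {\it Diophantine approximation on linear
algebraic groups}, Springer, Berlin, 2000.

\end{thebibliography}

\end{document}
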